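\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\Ra}{R^{\al(\cdot)}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\bf Riemann--Liouville operators of variable order:\\
Boundedness without maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ra$ be the Riemann--Liouville operator on $[0,1]$ whose order $\al(\cdot)$
is an arbitrary measurable, a.e.~positive function. Lifshits and Linde deduced
from the Hardy--Littlewood maximal theorem that, for $1<p\le\infty$, these
operators are bounded in $L_p[0,1]$ uniformly in $\al(\cdot)$. We prove their
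theorem, with an explicit constant, by a direct computation based on the chain
rule, Fubini's theorem and H\"older's inequality.

The same estimate gives their compactness criteria in a few lines, apart from one
endpoint case, for which we give a counterexample.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:}
Primary: 26A33. Secondary: 47G10, 47B07.

\noindent\textbf{Key words and phrases:} Fractional integral, variable order,
monotone kernel, compact operator.

\section{Introduction}

Fractional integrals whose order changes from point to point go back to Samko and
Ross \cite{SR}. Motivated by multifractional random processes, Lifshits and Linde
\cite{LL} studied them in the ordinary Lebesgue spaces. For a measurable function
$\al:[0,1]\to\mathbb R$ that is positive a.e., the operator in question is
\begin{equation}\label{def}
 (\Ra f)(t):=\frac1{\Gamma(\al(t))}\int_0^t(t-s)^{\al(t)-1}f(s)\dd s\,,
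 \qquad 0\le t\le1\,.
\end{equation}
Write $K_0:=\inf_{x>0}\Gamma(x)=0.8856\ldots$ and $1/p+1/p'=1$. The purpose of this
note is a short, self-contained proof of Theorem 1.1 of \cite{LL}, in the
following form.

\begin{thm}\label{main}
Let $1<p\le\infty$ and let $\al(\cdot)$ be measurable and a.e.~positive. For every
$f\in L_p[0,1]$ the integral \eqref{def} converges absolutely for almost all $t$,
and
\[
 \|\Ra:L_p[0,1]\to L_p[0,1]\|\le\frac{p'}{K_0}\,.
\]
\end{thm}

The order may be very irregular and may come arbitrarily close to zero. Then $\Ra$
need not be bounded in $L_1[0,1]$ (\cite{LL}, Proposition 3.4), so the usual
estimate by the row and column integrals of the kernel is not available.

The proof in \cite{LL} bounds $|\Ra f|$ by the maximal function of $f$ and then
applies the Hardy--Littlewood maximal theorem \cite{HL}. The first step can be
replaced by a reference to the majorization lemma for decreasing kernels
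(\cite{St}, Chapter III, \S2.2), but the difficulty lies in the second. Its
standard proof passes from a covering lemma or the rising sun lemma to an estimate
of level sets, and from there to $L_p$ by interpolation or by integration over the
levels. See \cite{Ma}, Section 2, for a recent account.

We need neither step. Up to the factor $1/K_0$, the kernel in \eqref{def} lies
below a kernel that is non-decreasing in $s$ and has row integrals at most one.
For the corresponding operator $T$ and bounded $g\ge0$, the chain rule gives
\begin{equation}\label{idea}
 (T^*g)^{p'}\le p'\,T^*\big(g\,(T^*g)^{p'-1}\big)\,.
\end{equation}
Integrating this inequality and applying H\"older's inequality proves the theorem.

The device has several predecessors. It is modelled on the argument of Garsia
\cite{Ga} and Neveu \cite{Ne} for the dual form of Doob's inequality, with the
monotonicity of the kernel in the role of the filtration. Inequality \eqref{idea}
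is a one-sided version of an iterated inequality for kernels with a maximum
principle, see Grigor'yan and Verbitsky \cite{GV}, Lemma 2.5 and Remark 2.6. The
resulting bound for monotone kernels, Proposition \ref{mono} below, is not new as a
statement. It also follows from the sharp one-sided maximal inequality, and matrix
analogues appear in \cite{JMR} and \cite{Be}. Our contribution is the direct route
to Theorem \ref{main} and to its consequences for compactness.

The note is arranged as follows. Section \ref{Bound} contains the whole proof of
Theorem \ref{main}, together with a local version of the estimate. In Section
\ref{Comp} we apply that version to the compactness criteria of \cite{LL}, where
it replaces the two dyadic decompositions used there.

\section{Boundedness of $\Ra$}\label{Bound}

\subsection{Operators with monotone kernels}

\begin{prop}\label{mono}
Let $k(t,s)\ge0$ be measurable on $\{0<s<t<1\}$. Suppose that, for each $t$, the
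function $k(t,\cdot)$ is non-decreasing and $\int_0^tk(t,s)\dd s\le A$. Put
\[
 (Tf)(t):=\int_0^tk(t,s)f(s)\dd s\,.
\]
Then $\|Tf\|_p\le p'A\,\|f\|_p$ for $1<p\le\infty$ and all non-negative
$f\in L_p[0,1]$.
\end{prop}

\begin{proof}
The case $p=\infty$ is immediate, so let $p<\infty$ and $q:=p'$. The kernels
$\min\{k,N\}$ satisfy the same assumptions as $k$. By monotone convergence we may
therefore suppose that $k$ is bounded. Then the functions
\[
 g:=(Tf)^{p-1}\qquad\text{and}\qquad G(s):=\int_s^1k(t,s)\,g(t)\dd t
\]
are bounded too. Fix $s\in(0,1)$. The monotonicity of $k$ gives, for $s\le t\le1$,
\[
 H(t):=\int_t^1k(u,s)\,g(u)\dd u\le\int_t^1k(u,t)\,g(u)\dd u=G(t)\,.
\]
The function $H$ is Lipschitz, with $H(s)=G(s)$ and $H(1)=0$. Hence, by the chain
rule for $H^q$,
\[
 G(s)^q=q\int_s^1k(t,s)\,g(t)\,H(t)^{q-1}\dd t
 \le q\int_s^1k(t,s)\,g(t)\,G(t)^{q-1}\dd t\,.
\]
Now integrate over $s$. Fubini's theorem and H\"older's inequality yield
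\[
 \|G\|_q^q\le qA\int_0^1g(t)\,G(t)^{q-1}\dd t\le qA\,\|g\|_q\,\|G\|_q^{q-1}\,.
\]
Thus $\|G\|_q\le qA\,\|g\|_q=qA\,\|Tf\|_p^{p-1}$, and consequently
\[
 \|Tf\|_p^p=\int_0^1g(t)\,(Tf)(t)\dd t=\int_0^1f(s)\,G(s)\dd s
 \le qA\,\|f\|_p\,\|Tf\|_p^{p-1}\,.
\]
Since $\|Tf\|_p$ is finite, the assertion follows.
\end{proof}

\subsection{The operator $\Ra$ in $L_p[0,1]$, $1<p\le\infty$}

After a change on a null set, $\al(\cdot)$ is positive everywhere. From now on we
write $a(t):=\min\{\al(t),1\}$.

\begin{proof}[Proof of Theorem \ref{main}]
For $0<s<t<1$ we have
\begin{equation}\label{major}
 \frac{(t-s)^{\al(t)-1}}{\Gamma(\al(t))}\le\frac{k(t,s)}{K_0}\,,
 \qquad\text{where}\quad k(t,s):=a(t)\,(t-s)^{a(t)-1}\,.
\end{equation}
For $\al(t)\le1$ this follows from $1/\Gamma(x)=x/\Gamma(x+1)$, and for $\al(t)>1$
from $(t-s)^{\al(t)-1}\le1$. Because $a(t)\le1$, the kernel $k$ is non-decreasing
in $s$. Moreover, $\int_0^tk(t,s)\dd s=t^{a(t)}\le1$. Proposition \ref{mono},
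applied to $|f|$ with $A=1$, gives both the absolute convergence a.e.~and the
bound for the norm.
\end{proof}

The proof of Theorem \ref{main} is complete. For the next section we record a
local version of it.

\begin{cor}\label{local}
Given a measurable $h:[0,1]\to[0,1]$, let $\Ra_h$ be defined by \eqref{def} with
the integration restricted to $t-s<h(t)$. Then, for $1<p\le\infty$,
\[
 \|\Ra_h:L_p[0,1]\to L_p[0,1]\|\le\frac{p'}{K_0}\,\sup_{0<t<1}h(t)^{a(t)}\,.
\]
\end{cor}

\begin{proof}
With $k$ as in \eqref{major}, the kernel $k(t,s)\ind_{\{t-s<h(t)\}}$ is still
non-decreasing in $s$, and its integral over $s$ is at most $h(t)^{a(t)}$. Apply
Proposition \ref{mono}.
\end{proof}

\begin{remark}
The maximal theorem is itself a consequence of Proposition \ref{mono}. The kernels
$h(t)^{-1}\ind_{\{t-s<h(t)\}}$, with arbitrary measurable $h>0$, are the
linearizations of the one-sided maximal operator, and they satisfy the assumptions
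with $A=1$. For $h(t)=t$ one gets Hardy's inequality, so the factor $p'$ in the
proposition cannot be lowered.
\end{remark}

\section{Compactness of $\Ra$}\label{Comp}

For a measurable set $E\subseteq[0,1]$ put $P_Ef:=f\,\ind_E$. The part of $\Ra$ on
which the order stays away from zero is handled by factorization, as in \cite{LL}.

\begin{prop}\label{away}
If $1<p\le\infty$ and $\inf_{t\in E}\al(t)>0$, then $P_E\Ra$ is compact in
$L_p[0,1]$.
\end{prop}

\begin{proof}
Fix $0<\beta<\inf_{t\in E}\al(t)$. Let $\gamma(t):=\al(t)-\beta$ on $E$ and
$\gamma(t):=1$ elsewhere. Fubini's theorem and Euler's beta integral give
$P_E\Ra=P_ER^{\gamma(\cdot)}R^\beta$, and $R^{\gamma(\cdot)}$ is bounded by Theorem
\ref{main}. It remains to recall why the operator $R^\beta$ of constant order is
compact. Approximate $u^{\beta-1}$ in $L_1[0,1]$ by continuous functions vanishing
at zero. By Young's inequality, $R^\beta$ is then a norm limit of operators with
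continuous kernels on $[0,1]^2$, and these are compact.
\end{proof}

Now let the order approach zero at an end point of the interval. The next result
corresponds to Theorems 5.3 and 5.8 of \cite{LL}.

\begin{thm}\label{compact}
Let $1<p\le\infty$ and $t_0\in\{0,1\}$. Suppose that $\al(\cdot)$ is bounded away
from zero outside every neighborhood of $t_0$.
\begin{enumerate}
\item If $\lim_{t\to t_0}|t-t_0|^{\al(t)}=0$ and $(t_0,p)\ne(1,\infty)$, then $\Ra$
is compact in $L_p[0,1]$.
\item If $\liminf_{t\to t_0}|t-t_0|^{\al(t)}>0$, then $\Ra$ is not compact in
$L_p[0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
For the first assertion let $E_r:=\{t\in[0,1]:|t-t_0|\le r\}$ with $0<r<1$. By
Proposition \ref{away} it is enough to show that $\|P_{E_r}\Ra\|\to0$ as $r\to0$.
Since $|t-t_0|^{a(t)}$ is the larger of $|t-t_0|^{\al(t)}$ and $|t-t_0|$, the
hypothesis gives
\[
 \omega(r):=\sup_{t\in E_r}|t-t_0|^{a(t)}\longrightarrow0\qquad(r\to0)\,.
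\]

\emph{The critical point $t_0=0$.} For $h(t):=t\,\ind_{E_r}(t)$ we have
$P_{E_r}\Ra=\Ra_h$. Hence $\|P_{E_r}\Ra\|\le p'\omega(r)/K_0$ by Corollary
\ref{local}.

\emph{The critical point $t_0=1$.} Here $p<\infty$, and we take
$h(t):=(1-t)^{1/(2p)}\ind_{E_r}(t)$. By \eqref{major}, the kernel of $\Ra$ is at
most $1/(K_0(t-s))$. Therefore
\[
 \big|(P_{E_r}\Ra f-\Ra_hf)(t)\big|
 \le\frac{\|f\|_1}{K_0}\,(1-t)^{-1/(2p)}\,\ind_{E_r}(t)\,.
\]
Taking $L_p$-norms and using $\|f\|_1\le\|f\|_p$ and Corollary \ref{local}, we get
\[
 \|P_{E_r}\Ra\|\le\frac1{K_0}\Big(p'\,\omega(r)^{1/(2p)}+(2\sqrt r\,)^{1/p}\Big)
 \longrightarrow0\,.
\]

For the second assertion we use the test functions of \cite{LL}. Let
\[
 I_n:=\{t\in[0,1]:2^{-n-1}<|t-t_0|<2^{-n}\}\,,\qquad
 f_n:=|I_n|^{-1/p}\,\ind_{I_n}\,,
\]
so that $\|f_n\|_p=1$. By hypothesis there is a $\delta>0$ such that, for large $n$
and $t\in I_n$, we have $2^{-n\al(t)}\ge\delta$ and $\al(t)\le1$. On the right half
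of $I_n$ this gives
\[
 (\Ra f_n)(t)\ge|I_n|^{-1/p}\,\frac{2^{-(n+2)\al(t)}}{\Gamma(\al(t)+1)}
 \ge\frac\delta4\,|I_n|^{-1/p}\,.
\]
If $I_m$ lies to the right of $I_n$, then $\Ra f_m$ vanishes on $I_n$. Thus
$\|\Ra f_n-\Ra f_m\|_p\ge\delta/8$ for all large $m\ne n$, and $\Ra$ is not
compact.
\end{proof}

\begin{remark}
The pair $(t_0,p)=(1,\infty)$ is admitted in Theorem 5.8 of the arXiv version of
\cite{LL}, but it has to be excluded from the first assertion. The order
$\al(t)=(1+|\ln(1-t)|)^{-1/2}$ satisfies the other hypotheses of that assertion.
For each fixed $r\in(0,1)$,
\[
 (\Ra\ind_{[1-r,1]})(t)=\frac{(t-1+r)^{\al(t)}}{\Gamma(\al(t)+1)}
 \longrightarrow1\qquad(t\to1)\,.
\]
So we can choose $r_1>r_2>\cdots>0$ successively such that
$\Ra\ind_{[1-r_n,1]}\ge1/2$ on some subinterval of $(1-r_n,1-r_{n+1})$. There all
the functions $\Ra\ind_{[1-r_m,1]}$ with $m>n$ vanish. The images therefore have
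mutual distances at least $1/2$ in $L_\infty[0,1]$, and $\Ra$ is not compact in
that space.
\end{remark}

\noindent\textbf{Final remarks:} Two related parts of \cite{LL} lie outside the
scope of this note.
\begin{enumerate}
\item The comparison with the maximal function also yields a weak type estimate
for $p=1$ (\cite{LL}, Proposition 3.1). The argument above is confined to $p>1$,
which is the full range of Theorem \ref{main}.
\item We have not reproved the entropy estimates. The upper bounds in Section 7 of
\cite{LL} use Theorem \ref{main} as an input, so they too no longer depend on the
maximal theorem at that point.
\end{enumerate}

\end{document}
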